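# Unoriented open/closed Dijkgraaf–Witten theory from one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagnon-Ririe and Young proved that a finite $C_2$-graded group, a twisted 2-cocycle and a character define a two-dimensional unoriented open/closed topological field theory (TFT). Its boundary conditions are twisted Real representations, and its crosscap state is a Frobenius–Schur element. Their proof combines the algebraic classification of unoriented open/closed TFTs with a series of cocycle computations. We give a short proof that uses neither. We write down the amplitude of every surface and check the gluing law with three trace identities.

## 1. Introduction

### The statement

Vector spaces are complex and finite-dimensional. Let $\pi:\hat G\to\{\pm1\}$ be a surjection of finite groups with kernel $G$, and let $\lambda:\hat G\to U(1)$ be a character. Let $\hat\theta$ be a normalized $U(1)$-valued $\pi$-twisted 2-cocycle:
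$$\hat\theta(x,y)\,\hat\theta(xy,z)=\hat\theta(y,z)^{\pi(x)}\,\hat\theta(x,yz).\tag{1}$$
Write $\theta$ for its restriction to $G$. Let $R$ be the algebra with basis $(t_g)_{g\in G}$ and product $t_gt_h=\theta(g,h)t_{gh}$. It is semisimple, and its modules are the $\theta$-twisted representations of $G$.

The oriented Dijkgraaf–Witten theory $Z_{(G,\theta)}$ is the open/closed TFT with the following data.

- The closed algebra is the centre $A$ of $R$. Its trace $\langle a\rangle_0$ is $|G|^{-1}$ times the coefficient of $t_1$ in $a$.
- The boundary conditions are the $R$-modules. The open state spaces are $\operatorname{Hom}_R(V,W)$, with traces $\langle\phi\rangle=|G|^{-1}\operatorname{tr}_V\phi$.
- The bulk-boundary map is the action of $A$ on $V$. The boundary-bulk map is its adjoint $\tau^V(\phi)=\sum_g\operatorname{tr}_V(\phi t_g)\,t_g^{-1}$, so that $\langle a\,\tau^V(\phi)\rangle_0=\langle a\phi\rangle$.

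The paper [GY] uses the basis $l_g=t_g^{-1}$, which identifies $\mathbb C^{\theta^{-1}}[G]$ with $R^{\mathrm{op}}$. Its Frobenius–Schur element is
$$\nu=\sum_{\varsigma\in\hat G\setminus G}\frac{\lambda(\varsigma)}{\hat\theta(\varsigma,\varsigma)}\,t_{\varsigma^2}^{-1}.$$
Section 2 defines the duality $P$ on $R$-modules, the $(\hat\theta,\lambda)$-twisted Real representations, the operators $\iota_\phi$, and the involutions $*$ induced by $P$.

**Theorem 1** ([GY, Theorem 1]). *The triple $(\hat G,\hat\theta,\lambda)$ defines an unoriented open/closed TFT $Z$ whose boundary conditions are the $(\hat\theta,\lambda)$-twisted Real representations. Moreover:*

*(a) On oriented bordisms, $Z$ is $Z_{(G,\theta)}$ restricted to these boundary conditions.*

*(b) Reflections of the circle and of the interval act by $*$.*

*(c) The crosscap state is $\nu$.*

The other main result of [GY] is proved along the way. Let $\delta(x,y)=-1$ if $\pi(x)=\pi(y)=-1$, and $\delta(x,y)=1$ otherwise.

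**Theorem 2** ([GY, Theorem 2]). *For any $R$-module $V$ and $\phi\in\operatorname{End}_R(V)$, the trace of $\iota_\phi$ on $\operatorname{Hom}_R(V,PV)$ is $\langle\nu\phi\rangle$. For $V$ simple and $\phi=\mathrm{id}$, this number is $1$ exactly when $V$ has a $(\hat\theta,\lambda)$-twisted Real structure. It is $-1$ exactly when $V$ has a $(\delta\hat\theta,\lambda)$-twisted one, and it is $0$ otherwise.*

### Earlier work

The only proof of Theorem 1 in full generality that I know is the one in [GY]. It has three stages.

1. It invokes the classification of unoriented theories by Alexeevski–Natanzon [AN] and Turaev–Turner [TT], extended to many boundary conditions.
2. It develops an orientifold construction for Calabi–Yau categories with duality.
3. It verifies the resulting axioms one at a time, using twisted loop transgression and cocycle identities. The longest verification is that of the Klein condition.

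Special cases were known before. Young [Y] constructed the closed sector for $\lambda=1$. Loktev and Natanzon [LN] treated the untwisted split case with one boundary condition, using [AN]. State sums for algebras with involution appear in [KM, S, T], and semisimple theories with one boundary condition are classified in [AN].

### What is new

The new contribution is a proof that omits all three stages. We define the theory on every surface by the closed formula (8). This formula involves no decomposition of the surface, so there are no relations between generators and no triangulation moves to check. The gluing law is verified directly. The cocycle identity is used once, to form a group. That step also absorbs $\lambda$ into the cocycle, so general $\lambda$ costs nothing.

The construction uses only the theorems of Maschke, Wedderburn and Schur. To recognize its oriented sector in (a), we use the standard fact that an oriented open/closed TFT is determined by its products, units, traces and bulk-boundary maps [MS, LP]. This fact is already needed to specify $Z_{(G,\theta)}$ by the data above.

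Several ingredients are borrowed. The extension group in Section 2 is standard; see [FM]. The proof of Theorem 2 is the classical Frobenius–Schur averaging argument. The weights in (8) are suggested by the semisimple computations in [AN, S]. The contraction identities and the sign in (8) are modelled on the Wick calculus of Möbius graphs [MW, MY].

## 2. Real representations

### One group

Put $m(x)=(\pi(x)-1)/2$ and
$$\alpha(x,y)=\hat\theta(x,y)\,\lambda(y)^{m(x)}.$$
Since $m(xy)=m(x)+\pi(x)m(y)$, the function $\alpha$ also satisfies (1). Hence the symbols $zt_x$, for $z\in U(1)$ and $x\in\hat G$, form a group $E$ under the rules
$$t_xz=z^{\pi(x)}t_x,\qquad t_xt_y=\alpha(x,y)t_{xy}.$$
Call $zt_x$ even or odd according to the sign $\pi(x)$. The even subgroup $E_0$ lies in $R$ and spans it.

If $r$ is odd, then $(zr)^2=r^2$. So $r^2$ depends only on the image of $r$ in $\hat G$. The term of $\nu$ indexed by $\varsigma$ is $(t_\varsigma^{-1})^2$. Therefore
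$$\nu=\sum_r r^2,\tag{2}$$
where $r$ runs over any system of lifts of $\hat G\setminus G$ to $E$. Conjugation by $E_0$ carries one such system to another, so $\nu\in A$.

### Duality

Fix an odd $s\in E$, and put $\bar x=s^{-1}xs$ for $x\in E_0$. The map $x\mapsto\bar x^{-1}$ reverses products and fixes scalars. It therefore extends to a linear anti-automorphism $\sigma$ of $R$. Its square $a\mapsto s^{-2}as^2$ is inner, so $\sigma$ restricts to an involution $a\mapsto a^*$ of $A$.

For an $R$-module $V$, let $PV$ be the dual space $V^\vee$ with action $(a\xi)(v)=\xi(\sigma(a)v)$. We regard $F(V)=\operatorname{Hom}_R(V,PV)$ as the space of bilinear forms $B$ with $B(av,w)=B(v,\sigma(a)w)$ for all $a\in R$. Equivalently,
$$B(xv,\bar xw)=B(v,w)\qquad(x\in E_0).\tag{3}$$
For $\phi\in\operatorname{End}_R(V)$, define
$$(\iota_\phi B)(v,w)=B(w,s^{-2}\phi v),\qquad \iota=\iota_{\mathrm{id}}.$$
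These operators preserve $F(V)$, because $s^{-2}x=\bar{\bar x}s^{-2}$. Equation (3) with $x=s^{-2}$ gives $\iota^2=1$ on $F(V)$.

A **Real representation** is an $R$-module $V$ with a nondegenerate $B\in F(V)$ such that $\iota B=B$.

This agrees with [GY, §2.1]. There a Real representation is described by maps $\rho(\omega)$, going from $V^\vee$ to $V$ when $\omega$ is odd, which compose with multiplier $\alpha$. Such maps amount to an action of $E$. Put $B(v,\cdot)=\rho(s)^{-1}v$. The relations $xs=s\bar x$ and $s\cdot s=s^2$, which present $E$ over $E_0$, then become (3) and $\iota B=B$.

### Adjoints

Let $\phi:V\to W$ be an $R$-linear map between Real representations. Define $\phi^*:W\to V$ by $B(\phi^*w,v)=B(w,\phi v)$. This is the transpose of $\phi$ under the isomorphisms $V\cong PV$ and $W\cong PW$. So $\phi^*$ is $R$-linear, and $*$ reverses composition and preserves traces. Also $\phi^{**}=\phi$, since
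$$B(v,\phi^*w)=B(\phi^*w,s^{-2}v)=B(w,s^{-2}\phi v)=B(\phi v,w).$$
For $a\in A$ we have $B(a^*w,v)=B(w,av)$, so the two meanings of $a^*$ agree.

## 3. Traces

Let $S_i$, for $i\in I$, be the simple $R$-modules, and let $e_i\in A$ be the corresponding idempotents. Write $a=\sum_i a(i)e_i$ for $a\in A$, and put
$$\mu_i=\dim S_i/|G|.$$
Define an involution of $I$ by $e_i^*=e_{i^*}$. Then $PS_i\cong S_{i^*}$, so $\mu_{i^*}=\mu_i$.

Decompose each module as $V=\bigoplus_i S_i\otimes V_i$. Then
$$\operatorname{Hom}_R(V,W)=\bigoplus_i\operatorname{Hom}(V_i,W_i).$$
For $\phi\in\operatorname{End}_R(V)$, let $\operatorname{tr}_i\phi$ be the trace of its component on $V_i$. We have
$$\langle e_i\rangle_0=\mu_i^2,\qquad \langle e_i\phi\rangle=\mu_i\operatorname{tr}_i\phi.\tag{4}$$
The first equality holds because $|G|^2\langle a\rangle_0$ is the trace of $a$ on $R$. By (4), the pairings defined by these traces are nondegenerate. If $V$ is Real, then $\langle e_{i^*}\phi^*\rangle=\langle e_i\phi\rangle$, so
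$$\operatorname{tr}_{i^*}\phi^*=\operatorname{tr}_i\phi.\tag{5}$$

**Proof of Theorem 2.** Let $X,Y$ be linear endomorphisms of $V$. On the space of all bilinear forms, the operator sending $B$ to $(v,w)\mapsto B(Xw,Yv)$ has trace $\sum_{k,l}X_{kl}Y_{lk}=\operatorname{tr}(XY)$.

The left side of (3) defines a right action of $E_0/U(1)=G$ on all bilinear forms. Its averaging operator $\Pi$ projects onto $F(V)$, and
$$(\iota_\phi\Pi B)(v,w)=\frac1{|G|}\sum_g B(t_gw,\ \bar t_gs^{-2}\phi v).$$
Since $t_g\bar t_gs^{-2}=(t_gs^{-1})^2$, equation (2) gives
$$\operatorname{Tr}(\iota_\phi|_{F(V)})=\operatorname{Tr}(\iota_\phi\Pi)=\frac1{|G|}\sum_g\operatorname{tr}_V\big((t_gs^{-1})^2\phi\big)=\langle\nu\phi\rangle.$$

By Schur's lemma, $F(S_i)=0$ if $i\ne i^*$. If $i=i^*$, then $F(S_i)$ is a line spanned by a nondegenerate form, and $\iota$ acts on it by a sign $\eta_i$. In this case $S_i$ has a Real structure exactly when $\eta_i=1$. Replacing $\hat\theta$ by $\delta\hat\theta$ leaves $x\mapsto\bar x$ unchanged and negates $s^2$, so it negates $\iota$. The three cases follow. ∎

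Set $\eta_i=1$ when $i\ne i^*$. Theorem 2 for $V=S_i$ then says that
$$\nu(i)=\delta_{i,i^*}\,\eta_i\,\mu_i^{-1}.\tag{6}$$

**Lemma 3.** *Let $V,W$ be Real representations. Let $(\psi_k)$ and $(\psi^k)$ be bases of $\operatorname{Hom}_R(V,W)$ and $\operatorname{Hom}_R(W,V)$ with $\langle\psi^k\psi_l\rangle=\delta_{kl}$. For all $R$-linear maps $x,y$ for which the expressions make sense,*
$$\sum_k\operatorname{tr}_i(x\psi_k)\operatorname{tr}_j(\psi^ky)=\delta_{ij}\,\mu_i^{-1}\operatorname{tr}_i(xy),\tag{7a}$$
$$\sum_k\operatorname{tr}_i(x\psi^ky\psi_k)=\mu_i^{-1}\operatorname{tr}_i(x)\operatorname{tr}_i(y),\tag{7b}$$
$$\sum_k\operatorname{tr}_i\big(x(\psi^k)^*y\psi_k\big)=\delta_{i,i^*}\,\eta_i\,\mu_i^{-1}\operatorname{tr}_i(xy^*).\tag{7c}$$

*Proof.* (a) Duality of the bases gives $\sum_k\langle x\psi_k\rangle\langle\psi^ky\rangle=\langle xy\rangle$. Replace $x$ by $e_ix$ and $y$ by $e_jy$, and use (4).

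(b) An operator $T$ on $\operatorname{Hom}_R(V,W)$ has trace $\sum_k\langle\psi^kT(\psi_k)\rangle$. So $\sum_k\langle x\psi^ky\psi_k\rangle$ is the trace of $\psi\mapsto y\psi x$ on $\bigoplus_j\operatorname{Hom}(V_j,W_j)$. This trace is $\sum_j\operatorname{tr}_j(x)\operatorname{tr}_j(y)$. Replace $x$ by $e_ix$.

(c) Identify $\operatorname{End}_R(V)$ with $F(V)$ by $h\mapsto B(h\,\cdot,\cdot)$. Since
$$B(hw,s^{-2}\phi v)=B(\phi v,hw)=B(h^*\phi v,w),$$
the operator $\iota_\phi$ becomes $h\mapsto h^*\phi$. For $x,y:W\to V$ we obtain
$$\begin{aligned}
\sum_k\langle x(\psi^k)^*y\psi_k\rangle
&=\sum_k\langle\psi^kx^*(y\psi_k)^*\rangle\\
&=\operatorname{Tr}\big(\psi\mapsto x^*(y\psi)^*\big)\\
&=\operatorname{Tr}\big(h\mapsto h^*xy^*\big)=\langle\nu xy^*\rangle.
\end{aligned}$$
The first step takes adjoints. The third composes the maps $\psi\mapsto(y\psi)^*$ and $h\mapsto x^*h$ in the opposite order. The last is Theorem 2. Now replace $x$ by $e_ix$ and use (6). ∎

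## 4. Proof of Theorem 1

A *marked surface* is a compact surface $\Sigma$ with a compact 1-submanifold $Y\subset\partial\Sigma$. Each component of the free boundary, the closure of $\partial\Sigma\setminus Y$, is labelled by a Real representation.

The objects of the unoriented open/closed bordism category are compact 1-manifolds with labelled endpoints. A morphism $Y_0\to Y_1$ is a diffeomorphism class of marked surfaces with a label-preserving identification $Y\cong Y_0\sqcup Y_1$. We must construct a symmetric monoidal functor from this category to vector spaces.

### State spaces

A *state* $u$ on a connected 1-manifold $J$ assigns an element $u_o$ to each orientation $o$ of $J$, subject to $u_{-o}=u_o^*$. For a circle, $u_o\in A$. For an interval that $o$ directs from $V$ to $W$, we require $u_o\in\operatorname{Hom}_R(V,W)$. Since $*$ is an involution, either component can be chosen freely and determines the other.

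Let $Z(J)$ be the space of states. It has a symmetric nondegenerate pairing
$$(u,v)=\langle u_ov_{-o}\rangle,$$
with $\langle\ \rangle_0$ used for a circle. This does not depend on $o$, because both traces are $*$-invariant. For general $Y$, let $Z(Y)$ be the tensor product over the components, with the product pairing. A label-preserving diffeomorphism $f$ transports states by an isometry $f_*$.

### The formula

A *colouring* of $\Sigma$ is a locally constant function $c$ from the orientation double cover of $\Sigma$ to $I$, such that reversing the local orientation changes $i$ to $i^*$. For a connected oriented surface, a colouring is an element of $I$. For a connected non-orientable surface, it is an element $i$ with $i=i^*$.

On a component $K$ of $\Sigma$, the values of $c$ form a set $\{i,i^*\}$. So $\mu_K=\mu_i$ and $\eta_K=\eta_i$ are well defined. Let $\chi(K)$ be the Euler characteristic and $n(K)$ the total number of boundary circles. Put
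$$N(c)=\prod_K\mu_K^{\chi(K)}\,\eta_K^{\chi(K)+n(K)}.$$

Now place a state on each component of $Y$, and let $u\in Z(Y)$ be their tensor product. Orient a circle $C$ of $\partial\Sigma$. This orients a collar of $C$ by the boundary convention, and so selects a colour $i$. It also selects one component of each state on $C$. Define
$$w_c(C)=\begin{cases}\mu_i\,a(i)&\text{if $C\subset Y$ carries $a\in A$,}\\[2pt] \operatorname{tr}_i(\phi_q\cdots\phi_1)&\text{if $C\not\subset Y$ and its intervals carry $\phi_1,\dots,\phi_q$ in order.}\end{cases}$$
For an entirely free circle labelled $V$, the product is $\mathrm{id}_V$.

This weight is independent of the starting point, by cyclicity of the trace. It is independent of the orientation, by (5) and the identity $a^*(i^*)=a(i)$. We may therefore define a linear form on $Z(Y)$ by
$$\boxed{\ \mathcal A_\Sigma(u)=\sum_c N(c)\prod_{C\subset\partial\Sigma}w_c(C).\ }\tag{8}$$
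By construction it is invariant under diffeomorphisms and multiplicative under disjoint unions.

### Gluing

**Lemma 4.** *Let $f:J\to J'$ be a label-preserving diffeomorphism between distinct components of $Y$. Let $\Sigma'$ be obtained by gluing along $f$. If $(v_k)$ and $(v^k)$ are dual bases of $Z(J)$, then*
$$\mathcal A_{\Sigma'}(u)=\sum_k\mathcal A_\Sigma(u\otimes v_k\otimes f_*v^k).$$

*Proof.* Give $J$ an orientation $o$, and give $J'$ the orientation $-f_*o$. The corresponding local orientations of $\Sigma$ fit together across the seam. Fix a colouring $c$ of $\Sigma$, and let $i$ and $j$ be its values on these local orientations at $J$ and $J'$.

The colourings of $\Sigma'$ correspond exactly to the colourings $c$ with $i=j$. So it suffices to show that the term of $c$, summed over $k$, vanishes if $i\ne j$ and equals the corresponding term for $\Sigma'$ if $i=j$. Boundary circles that miss $J$ and $J'$ keep their weights.

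Suppose first that $J$ and $J'$ are circles. By (4), we may let them carry $e_k$ and $\mu_k^{-2}e_k$, for $k\in I$. Their weights contribute
$$\sum_k\mu_i\delta_{ik}\cdot\mu_j\mu_k^{-2}\delta_{jk}=\delta_{ij}.$$
Gluing preserves $\chi$ and lowers $n$ by $2$. So $N(c)$ is unchanged when $i=j$, as required.

Suppose now that $J$ is an interval directed from $V$ to $W$. Then $J'$ is directed from $W$ to $V$, and the two intervals carry $\psi_k$ and $\psi^k$. Gluing lowers $\chi$ by $1$. Removing $J$ and $J'$ from the boundary circles that contain them leaves two arcs. Write $x$ and $y$ for the composites of the states along these arcs. There are three cases, and the last column refers to colourings with $i=j$.

| Position of $J,J'$ | Weights before | Weights after | Change in $n$ | Factor gained by $N(c)$ |
|---|---|---|---|---|
| Different circles | $\operatorname{tr}_i(x\psi_k)\operatorname{tr}_j(\psi^ky)$ | $\operatorname{tr}_i(xy)$ | $-1$ | $\mu_i^{-1}$ |
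| Same circle, same direction (so $j=i$) | $\operatorname{tr}_i(x\psi^ky\psi_k)$ | $\operatorname{tr}_i(x)\operatorname{tr}_i(y)$ | $+1$ | $\mu_i^{-1}$ |
| Same circle, opposite directions (so $j=i^*$) | $\operatorname{tr}_i(x(\psi^k)^*y\psi_k)$ | $\operatorname{tr}_i(xy^*)$ | $0$ | $\eta_i\mu_i^{-1}$ |

In the first case, the two arcs join into one circle. In the second, each arc closes up by itself. In the third, both arcs run from the $W$-end of the seam to its $V$-end, so they form one circle on which $y$ is read backwards.

The identities required by the three rows are exactly (7a), (7b) and (7c). ∎

### The functor

For a bordism $\Sigma:Y_0\to Y_1$, define $Z(\Sigma):Z(Y_0)\to Z(Y_1)$ by
$$(Z(\Sigma)u,v)=\mathcal A_\Sigma(u\otimes v).$$
Apply Lemma 4 to $\Sigma_1\sqcup\Sigma_2$, once for each component of the common boundary. This gives
$$(Z(\Sigma_2\circ\Sigma_1)u,v)=\sum_k(Z(\Sigma_1)u,v_k)\,(Z(\Sigma_2)v^k,v)=(Z(\Sigma_2)Z(\Sigma_1)u,v).$$
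So $Z$ respects composition. It also takes disjoint unions to tensor products.

On a connected oriented surface, $\chi+n$ is even and the sign in $N(c)$ disappears. Read the states in the boundary orientation. Then (8) and (4) give the following amplitudes.

- A sphere with $q$ holes carrying $a_1,\dots,a_q$ has amplitude $\sum_i\mu_i^2a_1(i)\cdots a_q(i)=\langle a_1\cdots a_q\rangle_0$.
- A disc with intervals carrying $\phi_1,\dots,\phi_q$ has amplitude $\sum_i\mu_i\operatorname{tr}_i(\phi_q\cdots\phi_1)=\langle\phi_q\cdots\phi_1\rangle$.
- An annulus with $a$ on one circle and an interval carrying $\phi$ on the other has amplitude $\sum_i\mu_ia(i)\operatorname{tr}_i\phi=\langle a\phi\rangle$.

The cases $q=2$ say that the amplitude of a cylinder $J\times[0,1]$ is the pairing on $Z(J)$. Hence the mapping cylinder of any diffeomorphism $f$ is sent to $f_*$. In particular, $Z$ preserves identities and symmetries, so it is a symmetric monoidal functor. A reflection exchanges $u_o$ and $u_{-o}=u_o^*$, which proves (b).

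The three amplitudes also show that the products, units, traces and bulk-boundary maps of $Z$ are those of $Z_{(G,\theta)}$. This proves (a).

Finally, the Möbius strip has $\chi=0$ and $n=1$. If its boundary carries $a\in A$, then by (4) and (6) its amplitude is
$$\sum_{i=i^*}\eta_i\mu_i\,a(i)=\langle\nu a\rangle_0.$$
This proves (c) and completes the proof of Theorem 1. ∎

## 5. Remarks

**The algebraic axioms.** We did not need the axioms verified in [GY], but they can be read off. By (6), $\nu$ is supported on the self-dual $e_i$. Hence $(\nu a)^*=\nu a$, and
$$\nu^2=\sum_{i=i^*}\mu_i^{-2}e_i=\sum_i(\mu_i^{-2}e_i)^*e_i,$$
which is the Klein condition. The oriented and unoriented Cardy conditions are (7b) and (7c).

**Partition functions.** Let $\Sigma$ be connected and non-orientable, with $n\ge0$ boundary circles. Suppose that all are free, with labels $W_1,\dots,W_n$. Then (8) reads
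$$Z(\Sigma)=\sum_{i=i^*}\left(\frac{\eta_i\dim S_i}{|G|}\right)^{\chi(\Sigma)}\prod_{k=1}^n\big(\eta_i\dim\operatorname{Hom}_R(S_i,W_k)\big).$$

**Comparison with the arXiv text of [GY].** Two printed formulas differ from ours.

- The formula for $P$ there uses $\varsigma g^{-1}\varsigma^{-1}$ where we use $\varsigma^{-1}g^{-1}\varsigma$. Our choice is the one that makes their map $\Theta_V=\mathrm{ev}_V\circ s^{-2}$, with $s=t_\varsigma$, equivariant. It also matches their description by the maps $\rho(\omega)$. Both choices give the same involution of $A$.
- When $\eta_i=-1$ and every $W_k$ is $S_i\oplus S_i$, the product above is $(-2)^n$, where [GY, §3.3] prints $2$. The value $-2$ for the Möbius strip is forced by Theorem 2.
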